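\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\TT{{\mathcal T}}
\def\EE{{\mathcal E}}
\def\NN{{\mathcal N}}
\def\XX{{\mathcal X}}
\def\Tr{{\rm Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vac}{|\emptyset\rangle}

\begin{document}

\begin{center}
\LARGE\textbf{Doubly exponential localisation times for isolated fracton systems at positive temperature}\\ \vspace{0.3cm}
\large\textsc{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{center}\rule{10cm}{.5pt}\end{center}

\textbf{Abstract.} Motivated by the question of localisation without disorder, we study the unitary dynamics of \textsc{Haah}'s cubic code and of the \textsc{Newman-Moore} model in a weak transverse field. \textsc{Kim} and \textsc{Haah} proved that finitely many well separated defects of the cubic code are localised, and left open the case of positive energy density, where a relaxation time $\exp(C\beta^2)$ was later predicted. We prove that, in the \textsc{Gibbs} state at large inverse temperature $\beta$, all but an exponentially small fraction of the dressed defects are still at their initial sites at time $\exp(e^{c\beta})$. The strength of the field is fixed and the estimate is uniform in the volume. It holds for every weak finite range perturbation which conserves the fractal charge. The proof combines a diluteness estimate, obtained from operators which lower the energy, with a bound on the number of minimal vanishing sums in a function field of characteristic two.

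\begin{center}\rule{10cm}{.5pt}\end{center}

\section{Introduction}

\textsc{Newman} and \textsc{Moore} studied in \cite{NM} a planar spin model without disorder whose defects are independent at equilibrium, but cannot move without creating further defects. Quantum spin systems with such excitations, now called \emph{fractons} \cite{NH}, were constructed in \cite{Chamon,Haah11}. In the cubic code of \textsc{Haah} \cite{Haah11}, no charged group of defects is mobile. \textsc{Bravyi} and \textsc{Haah} deduced a logarithmic energy barrier \cite{BH11} and, for the code coupled to a bath at inverse temperature $\beta$, a memory time at least $\exp(c\beta^2)$ at a suitable system size \cite{BH13}. For upper bounds on thermalisation by a bath, see \cite{SCCW}. These results concern the unperturbed Hamiltonian, whose terms commute.

When the system is isolated, the motion of the defects comes from a non-commuting perturbation. \textsc{Kim} and \textsc{Haah} \cite{KH} proved that finitely many well separated defects remain localised for very long times under any weak perturbation, and that the defect numbers dressed by quasi-adiabatic continuation are then approximate \emph{local integrals of motion}. Their method uses the gaps between the lowest energy bands. They left the case of positive energy density, where these gaps close, as an open problem. For this case \textsc{Prem}, \textsc{Haah} and \textsc{Nandkishore} \cite{PHN} gave a heuristic analysis. Mobile neutral excitations act as an internal bath, and evaluating the logarithmic barrier at the mean distance between defects gives a relaxation time $\exp(C\beta^2)$, see also \cite{NH}.

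Several rigorous mechanisms of slow thermalisation without disorder are known. Asymptotic localisation \cite{DH} and prethermalisation \cite{ADHH,YL} give long times which are governed by the strength of the perturbation. At fixed strength and positive energy density, \cite{YNL} obtains localisation from bottlenecks in configuration space, for Hamiltonians built on codes with expansion properties which are not available on $\Z^d$.

Here we work on $\Z^2$ or $\Z^3$, with a weak perturbation of fixed strength, in the \textsc{Gibbs} state of the perturbed Hamiltonian. We prove that the dressed defects are localised up to the time $\exp(e^{c\beta})$, uniformly in the volume. Hence the localisation found in \cite{KH} persists in thermal states, and the equilibrium relaxation time of the defects is much larger than $\exp(C\beta^2)$. For the cubic code, our assumption allows a field along one of the axes $x$ and $z$, and more generally any weak local interaction built from that spin component and the stabilisers. We do not treat perturbations which move both species of defects of the code, and we prove no upper bound on the relaxation time.

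Our method is a bottleneck argument. Two difficulties come from the perturbation. Firstly, it creates virtual defects whose density does not vanish with the temperature. We remove those of the ground state by the spectral flow of \cite{HW,BMNS}, and we prove that the remaining defects are dilute by expressing their annihilation operators through operators which lower the energy. Secondly, each remaining defect carries a cloud whose shape we do not control. We therefore count neutral arrangements of large blocks with \emph{arbitrary} contents. The count uses descent along the \textsc{Frobenius} map, a classical tool for unit equations in positive characteristic \cite{Masser,DM}; relations with a fixed number of terms in the planar case are studied in \cite{ABB}. We need a bound which is polynomial per term and uniform in the contents of the blocks. The merging procedure that provides this uniformity is modelled on the connectivity algorithm of \cite{AGM}.

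Section \ref{S2} defines the Hamiltonians, states the main result and applies it to the two spin models. Section \ref{S3} contains the diluteness estimate and Section \ref{S4} the counting estimate. We combine them in Section \ref{S5}. An appendix gives the technical lemma used to pass to arbitrary volumes.

\section{Localisation for the fracton Hamiltonians}\label{S2}

We state the result in the defect variables in Section \ref{S21}, return to the spin variables in Section \ref{S22}, and describe the strategy of the proof in Section \ref{S23}.

\subsection{Admissible Hamiltonians and main result}\label{S21}

Let $d\in\{2,3\}$ and $\K:=\F_4(x)$. We fix polynomials $z_1,\dots,z_4\in\F_4[x]$ of degree one with distinct roots. For $t\in\Z^4$ we write $z^t:=\prod_i z_i^{t_i}$, and we identify $\Z^d$ with $\Z^d\times\{0\}\subset\Z^4$. The \emph{charge} of a finite set $\eta\subset\Z^d$ is
\[
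Q(\eta):=\sum_{u\in\eta}z^u\in\K .
\]
It is additive under the symmetric difference $\triangle$.

Let $\Lambda\subset\Z^d$ be a finite box. Distances are taken in the supremum norm, and $B(u,\ell)$ is the set of points of $\Lambda$ at distance at most $\ell$ from $u$. The space $(\mathbb C^2)^{\otimes\Lambda}$ has an orthonormal basis $|\eta\rangle$ indexed by the sets of defects $\eta\subset\Lambda$. We denote by $a_u$ the operator which removes the defect at $u$, and we set $n_u:=a_u^*a_u$ and $N:=\sum_u n_u$. An operator $A$ is \emph{neutral} if $\langle\eta'|A|\eta\rangle=0$ whenever $Q(\eta)\neq Q(\eta')$. Neutral operators form a $*$-algebra.

\begin{Def}
A Hamiltonian $H=N+V$, with $V=\sum_{u\in\Lambda}V_u$, is \emph{admissible} with range $R_0$ and strength $\lambda$ if each $V_u$ is self-adjoint, neutral, supported in $B(u,R_0)$ and of norm at most $\lambda$.
\end{Def}

We write $\tau_t(A):=e^{itH}Ae^{-itH}$ and $\langle A\rangle:=\Tr(Ae^{-\beta H})/\Tr(e^{-\beta H})$. The \emph{spectral flow} of $H$ is the unitary $U:=U(1)$, where $U(0)=1$ and
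\begin{equation}\label{flow}
U'(s)=iD(s)U(s),\qquad D(s):=\int_{\mathbb R}W(t)\,e^{it(N+sV)}\,V\,e^{-it(N+sV)}\,\dd t .
\end{equation}
Here $W$ is the real integrable function of \cite[Section 2]{BMNS} for the gap $1/2$. Note that $U$ is neutral. For a box $Y\subset\Lambda$, let $H^Y$ be the sum of the $n_v$ with $v\in Y$ and of the $V_v$ with $B(v,R_0)\subset Y$. We denote its dynamics by $\tau^Y_t$ and its spectral flow by $U_Y$.

Let $\ell_0:=\lceil\beta^3\rceil$, and let $I_u$ be the projection on the span of the $|\eta\rangle$ such that $Q(\eta\cap B(u,4\ell_0))=z^u$. We define
\begin{equation}\label{defO}
O_u:=U_{B(u,8\ell_0)}\,I_u\,U_{B(u,8\ell_0)}^*.
\end{equation}
This projection is supported in $B(u,8\ell_0)$. It tests whether, once the fluctuations of the ground state are removed, the neighbourhood of $u$ carries the charge of one defect located exactly at $u$.

\begin{Thm}\label{main}
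For all $R_0\geqslant1$ and $\varepsilon\in(0,1/10]$, there exist $\lambda_0,\beta_0,c>0$ with the following property. For every box $\Lambda$, every admissible Hamiltonian with range $R_0$ and strength $\lambda\leqslant\lambda_0$, every $\beta\geqslant\beta_0$ and every $u\in\Lambda$,
\begin{align}
&e^{-(1+\varepsilon)\beta}\leqslant\langle O_u\rangle\leqslant e^{-(1-\varepsilon)\beta},\label{static}\\
&\big\langle(\tau_t(O_u)-O_u)^2\big\rangle\leqslant e^{-(2-\varepsilon)\beta}\qquad\text{for all }|t|\leqslant\exp\big(e^{c\beta}\big).\label{dynamic}
\end{align}
\end{Thm}

The connected autocorrelation $C_u(t):={\rm Re}\langle\tau_t(O_u)O_u\rangle-\langle O_u\rangle^2$ satisfies $C_u(0)\geqslant\langle O_u\rangle/2$ for large $\beta$, and $C_u(0)-C_u(t)$ is half of the left side of \eqref{dynamic}. Therefore
\begin{equation}\label{auto}
C_u(t)\geqslant\big(1-e^{-(1-2\varepsilon)\beta}\big)\,C_u(0)\qquad\text{for all }|t|\leqslant\exp\big(e^{c\beta}\big).
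\end{equation}
The constants do not depend on $\Lambda$, so these bounds pass to the thermodynamic limit.

\subsection{Application to the cubic code and to the \textsc{Newman-Moore} model}\label{S22}

Let $T_1:=\{0,e_1,e_2,e_3\}$ and $T_2:=\{0,e_1+e_2,e_2+e_3,e_3+e_1\}$. The cubic code has two qubits at each site of $\Z^3$ and the commuting generators
\[
G^Z_u:=\prod_{v\in T_1}\sigma^z_{u-v,1}\prod_{v\in T_2}\sigma^z_{u-v,2},\qquad
G^X_u:=\prod_{v\in T_2}\sigma^x_{u+v,1}\prod_{v\in T_1}\sigma^x_{u+v,2}.
\]
Thus $\sigma^x_{v,j}$ anticommutes with $G^Z_u$ exactly when $u\in v+T_j$. We keep the generators indexed by $\Lambda$ and all the qubits on which they act, and we consider
\begin{equation}\label{code}
H:=\sum_{u\in\Lambda}\Big(\frac{1-G^Z_u}{2}+\frac{1-G^X_u}{2}+V_u\Big).
\end{equation}
Each $V_u$ is a self-adjoint polynomial, of norm at most $\lambda$, in the generators indexed by $B(u,R_0)$ and in the $\sigma^x_{v,j}$ such that $v+T_j\subset B(u,R_0)$. A uniform field along $x$ on the qubits of the bulk is an example. A field along $z$ reduces to this case by the symmetry which exchanges the two types of generators.

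The \textsc{Newman-Moore} model is defined in the same way on $\Z^2$, with one qubit per site, the single set $T_1:=\{0,e_1,e_2\}$ and no generators $G^X_u$.

\begin{Cor}
For both models, let $O_u$ be defined by \eqref{flow} and \eqref{defO} with $n_u:=(1-G^Z_u)/2$, and with the $z_i$ given in the proof below. Then \eqref{static}, \eqref{dynamic} and \eqref{auto} hold under the conditions of Theorem \ref{main}.
\end{Cor}

\begin{proof}
For the \textsc{Newman-Moore} model we take $z_1=x$ and $z_2=1+x$. For the cubic code we take $z_i=1+\omega^{i-1}x$ for $i\leqslant3$, where $\omega^2+\omega+1=0$ (see \cite{Haah13} for the algebraic description of charges). Then $1+z_1+z_2+z_3=1+z_1z_2+z_2z_3+z_3z_1=0$. In both cases we complete the list $z_1,\dots,z_4$ with the remaining roots, and we have $Q(v+T_j)=0$.

Let $\XX$ be the group of products of operators $\sigma^x$. The $G^Z_u$ are independent, because a ring of \textsc{Laurent} polynomials over $\F_2$ has no zero divisors. Hence the map $\XX\to\F_2^\Lambda$ which records anticommutation with the $G^Z_u$ is onto. Let $\XX_0$ be its kernel, which contains the $G^X_u$ and commutes with $H$, and let $\{X_\eta:\eta\subset\Lambda\}$ be a complementary subgroup. Each joint eigenspace of $\XX_0$ has dimension $2^{|\Lambda|}$, with basis $|\eta\rangle:=X_\eta\vac$, where $\vac$ is its vector annihilated by all the $n_u$. In this basis, $\sigma^x_{v,j}$ maps $|\eta\rangle$ to $|\eta\triangle(v+T_j)\rangle$ up to a sign independent of $\eta$.

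So the restriction of $H$ to each eigenspace is an admissible Hamiltonian plus a constant, and $O_u$ restricts to the corresponding projection \eqref{defO}. The \textsc{Gibbs} state is a mixture of the \textsc{Gibbs} states of these restrictions, and \eqref{static} and \eqref{dynamic} are preserved by mixtures.
\end{proof}

\subsection{Sketch of proof of Theorem \ref{main}}\label{S23}

We conjugate $H$ by its spectral flow and cut the lattice into blocks whose side $r$ is a small power of $e^{\beta}$. Up to a doubly exponentially small error, the conjugated Hamiltonian acts by neutral changes of diameter at most $r$. Along a sequence of such changes, we split the difference between the current and the initial configurations into minimal neutral groups of blocks. One change merges at most $8$ groups. Thus no group can exceed the size $w\approx r^{1/4}$ unless a minimal group of size between $w$ and $8w$ appears first.

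Half of the blocks of such a group are occupied in one of the two configurations. For a given group of $n$ blocks, Section \ref{S3} shows that this has probability at most $e^{-\beta n/30}$, and Section \ref{S4} shows that at most $e^{\beta n/60}$ groups pass through a given block. This produces a bottleneck of weight $e^{-\beta w/60}$ per block. As long as it is not crossed, a defect can leave its site only if at least two distant defects are present in a fixed small set.

\section{Diluteness for the dressed defects}\label{S3}

In the sequel $\theta:=\varepsilon/10$. The constants $C$ depend only on $R_0$ and $\theta$, and may change from line to line. We denote by $\delta(\lambda)$ any quantity which depends only on $R_0$, $\theta$ and $\lambda$, and tends to $0$ with $\lambda$.

\subsection{Locality estimates and main result}

We use three known results. They hold uniformly in $\Lambda$ when $\lambda$ is small enough. In the first and the third, $A$ is supported in $X$, and $Y$ is a box containing all the points of $\Lambda$ at distance at most $\ell$ from $X$.
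\begin{itemize}
\item[\textbf{(L1)}] The \textsc{Lieb-Robinson} bound \cite{LR,NSY}: $\|\tau_t(A)-\tau^Y_t(A)\|\leqslant C\|A\||X|\,e^{C|t|-\ell}$.
\item[\textbf{(L2)}] For $s\in[0,1]$, the operator $N+sV$ has a unique ground state and a gap at least $1/2$ \cite{Yar}. Consequently $U\vac$ is the ground state of $H$ \cite[Section 2]{BMNS}.
\item[\textbf{(L3)}] The spectral flow is quasi-local (\cite[Sections 4 and 5]{BMNS}, \cite[Section 6]{NSY}):
\[
\|UAU^*-U_YAU_Y^*\|\leqslant C\|A\||X|\,e^{-\ell^{3/4}},\qquad \|UAU^*-A\|\leqslant C\lambda\|A\||X|,
\]
and the same holds with $U$ and $U_Y$ replaced by their adjoints.
\end{itemize}

We set $\widetilde H:=U^*HU$, and we denote its dynamics by $\widetilde\tau_t$ and its \textsc{Gibbs} density matrix by $\varrho$. Let $\|A\|_\varrho:=\Tr(\varrho A^*A)^{1/2}$. This norm is invariant under $\widetilde\tau_t$ and satisfies $\|A'A\|_\varrho\leqslant\|A'\|\|A\|_\varrho$. Let $\P$ be the law of the dressed defects, given by $\P(\{\eta\}):=\langle\eta|\varrho|\eta\rangle$.

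\begin{Prop}\label{dilute}
If $\lambda$ is small enough and $\beta$ is large enough, the following holds.
\begin{itemize}
\item[\rm\textbf{(1)}] If $m\geqslant1$ and the sites $u_1,\dots,u_m$ are at mutual distances at least $(m\beta)^2$, then
\[
\P(u_1,\dots,u_m\in\eta)\leqslant\big(Ce^{-(1-\theta)\beta}\big)^m .
\]
\item[\rm\textbf{(2)}] For all $u\in\Lambda$, we have $e^{-(1+2\theta)\beta}\leqslant\Tr(\varrho I_u)\leqslant e^{-(1-2\theta)\beta}$.
\end{itemize}
\end{Prop}

\subsection{Proof of Proposition \ref{dilute}}

Let $\E_{u,\ell}$ be the normalised partial trace over the complement of $B(u,\ell)$. It is a contraction, so $\|A-\E_{u,\ell}A\|$ is at most twice the distance from $A$ to the operators supported in $B(u,\ell)$. We say that $A$ is \emph{centred at $u$} if $\|A\|\leqslant C$ and $\|A-\E_{u,\ell}A\|\leqslant Ce^{-\ell^{2/3}}$ for all $\ell\geqslant0$.

\medskip
\textbf{Step 1. Operators which lower the energy.} By \textbf{(L3)}, the operator $U^*(n_v+V_v)U-n_v$ is centred at $v$ and has norm at most $C\lambda$. Since $[N,a_u]=-a_u$, dominated convergence gives
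\begin{equation}\label{comm}
\big\|[\widetilde H,a_u]+a_u\big\|=\big\|[\widetilde H-N,a_u]\big\|\leqslant C\sum_{v}\min\big(\lambda,e^{-|v-u|^{2/3}}\big)\leqslant\delta(\lambda).
\end{equation}
Hence $\|\widetilde\tau_t(a_u)-e^{-it}a_u\|\leqslant\delta(\lambda)|t|$. Using a \textsc{Gevrey} bump function, we choose $f$ such that $|f(t)|\leqslant Ce^{-|t|^{3/4}}$ and such that $\widehat f(E):=\int f(t)e^{itE}\dd t$ is supported in $[-1-\theta,-1+\theta]$, with $\widehat f(-1)=1$. We define
\[
b_u:=\int_{\mathbb R}f(t)\,\widetilde\tau_t(a_u)\,\dd t,\qquad d_u:=a_u-b_u .
\]
Then $\|d_u\|\leqslant\delta(\lambda)$. Moreover $d_u\vac=0$, because $a_u\vac=0$ and $\vac$ is an eigenvector of $\widetilde H$ by \textbf{(L2)}. The operators $b_u$ and $d_u$ are centred at $u$. To see this, we write $\widetilde\tau_t(a_u)=U^*\tau_t(Ua_uU^*)U$, apply \textbf{(L3)}, \textbf{(L1)} and \textbf{(L3)} again, each at distance $\ell/3$, when $|t|$ is smaller than a small multiple of $\ell$, and use the decay of $f$ otherwise.

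Between eigenvectors of $\widetilde H$ of energies $E$ and $E'$, we have $\langle E'|b_u|E\rangle=\widehat f(E'-E)\langle E'|a_u|E\rangle$. So a product $b=b_{v_1}\cdots b_{v_m}$ has $\langle E'|b|E\rangle=0$ unless $E\geqslant E'+(1-\theta)m$. Comparing the \textsc{Boltzmann} weights of $E$ and $E'$, we obtain
\begin{equation}\label{KMS}
\|b\|_\varrho^2\leqslant e^{-(1-\theta)\beta m}\,\Tr(\varrho\, bb^*)\leqslant C^me^{-(1-\theta)\beta m}.
\end{equation}

\textbf{Step 2. Expansion of $a_u$ in terms of the $b_v$.} We order $\Lambda$ by increasing distance from $u$, and we denote by $P_v$ the projection on the configurations without defect before $v$. Then $1=\vac\langle\emptyset|+\sum_vP_va_v^*a_v$. Since $d_u\vac=0$,
\[
a_u=b_u+\sum_vk_{uv}\,a_v,\qquad k_{uv}:=d_uP_va_v^*.
\]
If $\ell<|v-u|$, the configurations in the range of $P_v$ have no defect in $B(u,\ell)$. Therefore
\[
\|(\E_{u,\ell}d_u)P_v\|\leqslant\big\|(\E_{u,\ell}d_u)\vac\big\|\leqslant\|d_u-\E_{u,\ell}d_u\|,
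\]
and it follows that $\|k_{uv}\|\leqslant Ce^{-|v-u|^{2/3}}$.

We decompose $k_{uv}=\sum_{\ell\geqslant|v-u|}k_{uv\ell}$, where the first term is $\E_{u,|v-u|}k_{uv}$ and the next ones are $((\E_{u,\ell}-\E_{u,\ell-1})d_u)P_va_v^*$. The operator $k_{uv\ell}$ is supported in $B(u,\ell)$ and has norm at most $\min(\delta(\lambda),Ce^{-\ell^{2/3}})$. For small $\lambda$ we thus have $\sum_{v,\ell}\|k_{uv\ell}\|e^{\sqrt\ell}\leqslant1/2$. As the square root is subadditive, iterating the identity for $a_u$ gives a series
\begin{equation}\label{series}
a_u=\sum_jA_j\,b_{v_j},\qquad \sum_j\|A_j\|e^{\sqrt{\ell_j}}\leqslant2,
\end{equation}
where $A_j$ is supported in $B(u,\ell_j)$ and $v_j\in B(u,\ell_j)$.

\medskip
\textbf{Step 3. Proof of (1).} Let $\ell:=(m\beta)^2$. The probability to be estimated is $\|a_{u_1}\cdots a_{u_m}\|_\varrho^2$. We insert \eqref{series} for each factor and discard the terms with $\ell_j>\ell/4$. This changes the product by at most $C^me^{-\sqrt\ell/2}$ in operator norm. In the remaining terms, the site of each $b$ is at distance at least $\ell/2$ from the supports of the operators $A$ of the other factors. We can then move all the $b$ to the right, keeping their order, by at most $m^2$ commutations. The total error is again at most $C^me^{-\sqrt\ell/2}$. By \eqref{KMS},
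\[
\|a_{u_1}\cdots a_{u_m}\|_\varrho\leqslant C^m\big(e^{-(1-\theta)\beta m/2}+e^{-\beta m/2}\big),
\]
which proves \textbf{(1)}.

\medskip
\textbf{Step 4. Proof of (2).} By \textbf{(1)}, the ball $B(u,4\ell_0)$ contains a defect with probability at most $e^{-(1-2\theta)\beta}$. This gives the upper bound on $p:=\Tr(\varrho I_u)$. Let $X:=a_u+a_u^*$ and $\varrho':=X\varrho X$. The same estimate shows that $p':=\Tr(\varrho'I_u)\geqslant1-e^{-(1-2\theta)\beta}$. Since $X$ is unitary, the relative entropy of $\varrho'$ with respect to $\varrho$ equals $\beta\,\Tr(\varrho(X\widetilde HX-\widetilde H))$, which is at most $(1+\theta)\beta$ for small $\lambda$ by \eqref{comm}. The monotonicity of the relative entropy under the measurement of $I_u$ gives $p'\log(1/p)-\log2\leqslant(1+\theta)\beta$, and the lower bound follows. \hfill$\square$

\section{Entropy bound for the neutral groups of blocks}\label{S4}

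\subsection{Main result}

A family of at least two elements of $\K$ is a \emph{minimal vanishing sum} if its sum is zero and no non-empty proper subfamily has sum zero.

\begin{Def}
Let $r$ be a power of $2$. A finite set $S\subset\Z^d$ is an \emph{$r$-circuit} if there exist polynomials $g_s\in\F_4[x]$ of degree less than $3r$ such that $(z^{rs}g_s)_{s\in S}$ is a minimal vanishing sum.
\end{Def}

\begin{Prop}\label{count}
For all integers $n\geqslant2$ and $h\geqslant0$, the number of $r$-circuits with $n$ elements and diameter at most $2^h$ is, up to translation, at most $\big(n^{820}(h+1)\big)^n$.
\end{Prop}

The bound does not depend on $r$. We first treat the case where the coefficients are prescribed.

\subsection{Vanishing sums with prescribed coefficients}

A \emph{monomial} is an element $az^t$ with $a\in\F_4\setminus\{0\}$ and $t\in\Z^4$. Its \emph{class} is $t$ modulo $2$, seen in $\{0,1\}^4$. Let $\K^2$ be the subfield of squares. The sixteen lines $z^c\K^2$, $c\in\{0,1\}^4$, meet pairwise only at $0$. Every $y\in\K$ is uniquely of the form $y_0^2+xy_1^2$, and its derivative is then $y'=y_1^2$. So we can define
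\[
D_c(y):=\sqrt{(z^cy)'},\qquad c\in\{0,1\}^4 .
\]
The map $D_c$ is additive, has kernel $z^c\K^2$ and satisfies $D_c(p^2y)=pD_c(y)$.

Moreover, \emph{$D_c$ sends each monomial whose class is not $c$ to a monomial}. After removing squares, it suffices to check that the derivative of a non-empty product of distinct $z_i$ is the square of a monomial. For one or two factors, this derivative is a non-zero constant. The product of the four factors is proportional to $x^4+x$, with derivative $1$. The product of three factors is proportional to $(x^4+x)/(x+a)=(x+a)^3+1$ for some $a\in\F_4$, with derivative $(x+a)^2$.

Let $n\geqslant2$, and let $g_1,\dots,g_n$ be non-zero elements of $\K$ written as sums of monomials, with at most $m$ monomials in total. A \emph{solution} is a family $(t_i)\in(\Z^4)^n$ of diameter at most $2^h$ such that $(z^{t_i}g_i)$ is a minimal vanishing sum. Solutions are counted up to a common translation. Let $M(n,m,h)$ be the largest possible number of solutions, and let $M(1,m,h):=1$.

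\begin{Lem}\label{fixed}
For $m\geqslant n\geqslant2$ and $h\geqslant0$, we have $M(n,m,h)\leqslant(nm)^{200(n-1)}(h+1)^{n-2}$.
\end{Lem}

\begin{proof}
We argue by induction on $n+m+h$. If $h=0$, there are at most $81^{n-1}$ solutions and the bound holds. Let $h\geqslant1$ and fix the $g_i$. For a solution, normalised by $t_1=0$, we write $y_i:=z^{t_i}g_i$. We call the solution \emph{idle} if all the $y_i$ belong to the same line $z^c\K^2$. We distinguish two cases.
\begin{itemize}
\item[\textbf{(a)}] Some $g_i$ belongs to none of the sixteen lines. Then no solution is idle.
\item[\textbf{(b)}] For each $i$, we have $g_i=z^{c_i}p_i^2$ with $c_i\in\{0,1\}^4$ and $p_i\in\K$.
\end{itemize}

\textbf{Step 1. Idle solutions.} We are in case \textbf{(b)}. For $c\neq c_i$ we have $p_i=D_c(g_i)/D_c(z^{c_i})$, so $p_i$ needs no more monomials than $g_i$. After a common translation, all the $t_i+c_i$ have even coordinates. Taking square roots, we see that $((t_i+c_i)/2)$ is a solution for $(p_i)$ of diameter at most $2^{h-1}$, and it determines $(t_i)$. Hence there are at most $M(n,m,h-1)$ idle solutions.

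\medskip
\textbf{Step 2. Description of the other solutions.} Consider a solution which is not idle. In case \textbf{(a)}, let $c$ be the most frequent class among the monomials of the $y_i$, and let $m':=\lfloor15m/16\rfloor$. In case \textbf{(b)}, let $z^c\K^2$ be the line which contains the largest number of $y_i$, and let $m':=m$. The elements $D_c(y_i)$ have sum zero, are not all zero, and need at most $m'$ monomials in total. So there is a set $J$ of $j\geqslant2$ indices on which they form a minimal vanishing sum. In case \textbf{(b)}, we have $j\leqslant15n/16$. In both cases,
\begin{equation}\label{gain}
\frac{jm'}{nm}\leqslant\min\Big(\frac jn,\frac{15}{16}\Big).
\end{equation}
Write $t_i=2\widetilde t_i+\pi_i$ with $\pi_i\in\{0,1\}^4$, so that $D_c(y_i)=z^{\widetilde t_i}D_c(z^{\pi_i}g_i)$. Given $J$, $c$ and $(\pi_i)_{i\in J}$, there are at most $M(j,m',h)$ possibilities for the relative positions of the $t_i$, $i\in J$.

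If $j=n$, this determines the solution. Otherwise, we replace the terms indexed by $J$ by their sum. This sum is non-zero by minimality, and it is known up to translation. We obtain a minimal vanishing sum of $n-j+1$ terms with at most $m$ monomials. Thus the number of solutions which are not idle is at most
\begin{equation}\label{rec}
\sum_{j}\binom nj16^{j+1}M(j,m',h)\,M(n-j+1,m,h),
\end{equation}
where $2\leqslant j\leqslant n$ in case \textbf{(a)} and $2\leqslant j\leqslant15n/16$ in case \textbf{(b)}.

\medskip
\textbf{Step 3. Conclusion.} For $j\geqslant2$, we have $\binom nj16^{j+1}\leqslant(16^3e^2n^2/j^2)^{j-1}$. Also $16^3e^2(15/16)^{198}\leqslant1/2$. By \eqref{gain} and the induction hypothesis, the term of index $j$ in \eqref{rec} is then at most
\[
2^{-(j-1)}(nm)^{200(n-1)}\times\begin{cases}(h+1)^{n-2}&\text{if }j=n,\\(h+1)^{n-3}&\text{if }j<n.\end{cases}
\]
This settles case \textbf{(a)}. In case \textbf{(b)} with $n=2$, the sum \eqref{rec} is empty and Step 1 suffices. In case \textbf{(b)} with $n\geqslant3$, only $j<n$ occurs, and we conclude from Step 1 and $h^{n-2}+(h+1)^{n-3}\leqslant(h+1)^{n-2}$.
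\end{proof}

\subsection{Proof of Proposition \ref{count} from Lemma \ref{fixed}}

\textbf{Step 1. Reduction of the coefficients.} Every $y\in\K$ is uniquely of the form $\sum_{0\leqslant i<r}x^i\varphi_i(y)^r$. Let $\varphi$ be the sum of any subfamily of the maps $\varphi_i$. It is additive, satisfies $\varphi(z^{rs}g)=z^s\varphi(g)$, and sends polynomials of degree less than $3r$ to polynomials of degree at most $2$. There are $64$ such polynomials. Each of them is a sum of at most $3$ monomials, as we see by expanding it in powers of $z_1$. If the subfamily is chosen uniformly at random, then for each $y\neq0$ we have $\varphi(y)\neq0$ with probability at least $1/2$.

\medskip
\textbf{Step 2. Merging rounds.} Let $S$ be an $r$-circuit with coefficients $(g_s)$, whose elements are labelled from $1$ to $n$. We describe $S$ in several rounds. Before each round, we know a partition of the labels and the relative positions of the points inside each part. We start from the partition into singletons.

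Suppose that there are $p\geqslant2$ parts. For each part $P$, the element $y_P:=\sum_{s\in P}z^{rs}g_s$ is non-zero by minimality. By Step 1, there is a map $\varphi$ such that $\varphi(y_P)=\sum_{s\in P}z^s\varphi(g_s)$ is non-zero for at least $p/2$ parts. These non-zero elements have sum zero, so they split into minimal vanishing sums. We merge the parts occurring in each of these sums, which leaves at most $3p/4$ parts.

We record the polynomials $\varphi(g_s)$, with at most $64^n$ possibilities, and the new partition, with at most $n^p$ possibilities. Each $\varphi(y_P)$ is now known up to the translation of $P$. By Lemma \ref{fixed} with $m=3n$, the relative positions of $j$ merged parts have at most $\big((3n^2)^{200}(h+1)\big)^{j-1}$ possibilities, and we record them too.

\medskip
\textbf{Step 3. Conclusion.} When one part is left, $S$ is known up to translation. There are at most $\log_{4/3}n$ rounds. The sum of the values of $p$ is at most $4n$, and the sum of the values of $j-1$ is $n-1$. So the number of possible records is at most
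\[
64^{\,n\log_{4/3}n}\;n^{4n}\,\big((3n^2)^{200}(h+1)\big)^{n}\leqslant\big(n^{15+4+800}(h+1)\big)^n .\tag*{$\square$}
\]

\section{Proof of Theorem \ref{main}}\label{S5}

We fix $u\in\Lambda$ and assume throughout that $\lambda$ is small and $\beta$ is large. Let
\[
\kappa:=\theta/1000\leqslant10^{-5},\qquad r:=\text{the largest power of $2$ not exceeding }e^{\kappa\beta},\qquad w:=\lfloor r^{1/4}\rfloor .
\]
In Sections \ref{S51} to \ref{S53}, we assume that the sides of $\Lambda$ are at most $2^w$. We remove this assumption in Section \ref{S54}.

\subsection{Probability of the exceptional configurations}\label{S51}

For $s\in\Z^d$, the \emph{block} $s$ is the set $\Lambda\cap\big(u+rs+[-r/2,r/2)^d\big)$. Only non-empty blocks are considered. The block $0$ contains $B(u,4\ell_0)$. Up to a monomial factor independent of $s$, the charge of a subset of the block $s$ is of the form $z^{rs}g$, where $g$ is a polynomial of degree less than $3r$. A \emph{circuit} is a set of blocks whose indices form an $r$-circuit. A block is \emph{occupied} if it meets $\eta$. We define three sets of configurations.
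\begin{itemize}
\item $\TT$ is the set of $\eta$ such that, in each circuit of size $n\in(w,8w]$, less than $n/2$ blocks are occupied.
\item $\TT_0\subset\TT$ is defined in the same way with $n/3$ instead of $n/2$.
\item Let $\NN$ be the union of the block $0$ and of the circuits of size at most $120$ which contain it. Then $\EE$ is the set of $\eta$ such that $\eta\cap\NN$ has diameter larger than $\ell_0$, or such that at least $n/2$ blocks are occupied in some circuit of size $n\in(120,w]$ containing the block $0$.
\end{itemize}

\begin{Lem}\label{rare}
We have $\P(\eta\notin\TT_0)\leqslant|\Lambda|e^{-\beta w/60}$ and $\P(\EE)\leqslant e^{-(2-3\theta)\beta}$.
\end{Lem}

\begin{proof}
Consider $n\leqslant8w$ blocks, at least $n/3$ of which are occupied. Among the occupied ones, we can find $m:=\lceil n/24\rceil$ blocks whose indices agree modulo $2$. Their mutual distances are larger than $r\geqslant(m\beta)^2$. By Proposition \ref{dilute} \textbf{(1)}, this event has probability at most
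\[
2^n\big(Cr^3e^{-(1-\theta)\beta}\big)^m\leqslant e^{-\beta n/30}.
\]
By Proposition \ref{count} with $h=w$, a given block belongs to at most $n\big(n^{820}(w+1)\big)^n\leqslant e^{\beta n/60}$ circuits of size $n$. Summing $e^{-\beta n/60}$ over $n>w$ and over the blocks gives the first bound. Summing it over $n>120$ shows that the second condition in the definition of $\EE$ has probability at most $e^{-2\beta}$.

Proposition \ref{count} also gives $|\NN|\leqslant Cr^3w^{120}\leqslant Cr^{33}$. Since $\ell_0\geqslant(2\beta)^2$, the first condition has probability at most $Cr^{66}e^{-2(1-\theta)\beta}$. As $66\kappa<\theta$, the second bound follows.
\end{proof}

\subsection{Construction of an almost conserved function}

We say that $\eta$ and $\eta'$ are \emph{neighbours} if $\eta\triangle\eta'$ has charge zero and diameter at most $r$. Such a difference meets at most $8$ blocks. As $w\geqslant48$, all the neighbours of an element of $\TT_0$ belong to $\TT$. We now regard the diagonal projection $I_u$ as a function of $\eta$.

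\begin{Lem}\label{frozen}
If $\eta,\eta'\in\TT\setminus\EE$ are joined by a path of neighbours contained in $\TT$, then $I_u(\eta)=I_u(\eta')$.
\end{Lem}

\begin{proof}
\textbf{Step 1. Decomposition of the difference.} Let $\eta=\eta_0,\dots,\eta_k=\eta'$ be the path. We prove by induction on $i$ that the blocks can be partitioned into groups of size at most $w$, in each of which $\eta\triangle\eta_i$ has charge zero. For $i=0$ we take singletons.

To pass from $i$ to $i+1$, we merge the groups which meet $\eta_i\triangle\eta_{i+1}$. This gives a group of at most $8w$ blocks in which $\eta\triangle\eta_{i+1}$ has charge zero. We split it into minimal groups with this property. A minimal group of size $n\geqslant2$ is a circuit, and each of its blocks meets $\eta$ or $\eta_{i+1}$. So one of these two configurations occupies at least $n/2$ of its blocks. Both belong to $\TT$, hence $n\leqslant w$.

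\medskip
\textbf{Step 2. The charge $z^u$ determines the position.} Let $\zeta$ have diameter at most $\ell_0$ and charge $z^u$. Choose $v$ such that $\zeta\subset v+[0,\ell_0]^d$. Then $z^{u-v}=z^{-v}Q(\zeta)$ is a polynomial of degree at most $3\ell_0$. The $z_i$ have distinct roots, so the coordinates of $u-v$ lie in $[0,3\ell_0]$, and $\zeta\subset B(u,3\ell_0)$. Consequently, a set of diameter at most $\ell_0$ which has a subset of charge $z^u$ is contained in $B(u,4\ell_0)$.

\medskip
\textbf{Step 3. Conclusion.} We refine the partition obtained for $\eta\triangle\eta'$ into minimal groups, and we denote by $G$ the union of the blocks in the group of the block $0$. This group is a singleton or a circuit of size at most $w$. In the second case, at least half of its blocks are occupied by $\eta$ or by $\eta'$, so its size is at most $120$ because $\eta,\eta'\notin\EE$. In both cases,
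\[
B(u,4\ell_0)\subset G\subset\NN\qquad\text{and}\qquad Q(\eta\cap G)=Q(\eta'\cap G).
\]
Assume that $I_u(\eta)=1$. By Step 2, $\eta\cap\NN\subset B(u,4\ell_0)$, so that $Q(\eta'\cap G)=Q(\eta\cap G)=z^u$. By Step 2 again, $\eta'\cap\NN\subset B(u,4\ell_0)$. Hence $\eta'\cap B(u,4\ell_0)=\eta'\cap G$ and $I_u(\eta')=1$. The roles of $\eta$ and $\eta'$ are symmetric.
\end{proof}

We set $\Phi(\eta):=1$ if $\eta$ is joined inside $\TT$ to some $\eta'\in\TT\setminus\EE$ with $I_u(\eta')=1$, and $\Phi(\eta):=0$ otherwise. By Lemma \ref{frozen}, $\Phi=I_u$ on $\TT\setminus\EE$. Since $|\Lambda|\leqslant2^{3w}$, Lemma \ref{rare} gives
\begin{equation}\label{close}
\|\Phi-I_u\|_\varrho^2\leqslant2e^{-(2-3\theta)\beta}.
\end{equation}

\subsection{Control of the dynamics}\label{S53}

Let $H_r:=\sum_v\E_{v,r/2}\big(U^*(n_v+V_v)U\big)$. Then $\|H_r\|\leqslant2|\Lambda|$, and $\|\widetilde H-H_r\|\leqslant C|\Lambda|e^{-\sqrt r}$ by \textbf{(L3)}. A partial trace of a neutral operator is neutral, by additivity of the charge. So $\langle\eta'|H_r|\eta\rangle$ vanishes unless $\eta$ and $\eta'$ are neighbours. If moreover $\eta\in\TT_0$, then $\eta'\in\TT$ and $\Phi(\eta')=\Phi(\eta)$. Thus $[H_r,\Phi]\,|\eta\rangle=0$ for all $\eta\in\TT_0$, and Lemma \ref{rare} gives
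\[
\big\|[\widetilde H,\Phi]\big\|_\varrho\leqslant C|\Lambda|\Big(\P(\eta\notin\TT_0)^{1/2}+e^{-\sqrt r}\Big)\leqslant e^{-\beta w/200}.
\]
By invariance of the norm, $\|\widetilde\tau_t(\Phi)-\Phi\|_\varrho\leqslant|t|e^{-\beta w/200}$. Together with \eqref{close}, this shows that
\[
\|\widetilde\tau_t(I_u)-I_u\|_\varrho^2\leqslant e^{-(2-4\theta)\beta}\qquad\text{for all }|t|\leqslant2^w .
\]
By \textbf{(L3)}, $\|O_u-UI_uU^*\|\leqslant C\ell_0^3e^{-\ell_0^{3/4}}\leqslant e^{-\beta^2}$. Conjugating by $U$ and using Proposition \ref{dilute} \textbf{(2)}, we obtain for all $|t|\leqslant2^w$
\begin{equation}\label{finite}
e^{-(1+3\theta)\beta}\leqslant\langle O_u\rangle\leqslant e^{-(1-3\theta)\beta},\qquad\big\langle(\tau_t(O_u)-O_u)^2\big\rangle\leqslant e^{-(2-5\theta)\beta}.
\end{equation}

\subsection{Extension to arbitrary volumes}\label{S54}

Let now $\Lambda$ be any box. We set $\Lambda':=B(u,2^{w-2})$ and $Y:=B(u,2^{w/4})$. The Hamiltonian $H^{\Lambda'}$ is admissible on $\Lambda'$ and has the same projection $O_u$ as $H$, so it satisfies \eqref{finite}.

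Let $|t|\leqslant2^{w/5}$. By \textbf{(L1)}, both $\tau_t(O_u)$ and $\tau^{\Lambda'}_t(O_u)$ are within $e^{-\beta^2}$ of $\tau^Y_t(O_u)$. The operators $O_u$ and $(\tau_t^Y(O_u)-O_u)^2$ are supported in $Y$. This set has at most $C2^{3w/4}$ sites and is at distance at least $2^{w-3}$ from $\Lambda\setminus\Lambda'$. By Lemma \ref{local}, the expectations of these two operators for $H$ and for $H^{\Lambda'}$ differ by at most $e^{-\beta^2}$.

Hence \eqref{finite} holds for $H$ and $|t|\leqslant2^{w/5}$, up to errors $Ce^{-\beta^2}$. Since $\varepsilon=10\theta$ and $2^{w/5}\geqslant\exp(e^{\kappa\beta/5})$ for large $\beta$, Theorem \ref{main} follows with $c=\kappa/5$. \hfill$\square$

\appendix
\section{Technical lemma involved in the extension to arbitrary volumes}

The next lemma comes from a standard low temperature expansion \cite{BKU,DFF}. We give the proof because we need it without translation invariance and with an explicit dependence on the support.

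\begin{Lem}\label{local}
If $\lambda$ is small enough and $\beta$ is large enough, there exist $C,c>0$ depending only on $R_0$ with the following property. Let $\Lambda'\subset\Lambda$ be boxes, let $A$ be supported in a non-empty set $X\subset\Lambda'$, and let $D$ be the distance from $X$ to $\Lambda\setminus\Lambda'$. Then the \textsc{Gibbs} expectations of $A$ for $H$ and for $H^{\Lambda'}$ differ by at most $\|A\|e^{C|X|-cD}$.
\end{Lem}

\begin{proof}
\textbf{Step 1. Polymer representation.} Let $\gamma>0$ be a small constant. We choose $a$ such that $e^{-a}\leqslant\gamma$, then $\lambda$ such that $e^{2a\lambda}-1\leqslant\gamma^{(2R_0+1)^d}$. For $\beta\geqslant a$, we write $\beta=kb$ with $k$ an integer and $b\in[a,2a]$. We group the terms of the \textsc{Duhamel} series according to the set $J$ of indices $v$ such that $V_v$ occurs. With $S_J:=\bigcup_{v\in J}B(v,R_0)$, this gives
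\[
e^{-bH}=\sum_{J\subset\Lambda}T_J\prod_{v\notin S_J}\big((1-n_v)+e^{-b}n_v\big),\qquad\|T_J\|\leqslant(e^{b\lambda}-1)^{|J|},
\]
where $T_J$ is supported in $S_J$. We insert this in each of the $k$ factors of $\Tr(Ae^{-\beta H})$ and expand the products.

In a term of the expansion, a cell $(v,i)\in\Lambda\times\Z/k\Z$ is \emph{active} if, in the factor $i$, the site $v$ belongs to $S_J$ or carries $e^{-b}n_v$. The cells of $X\times\{0\}$ are always declared active. Two cells are adjacent if their distance is at most $2R_0$ in space and at most $1$ in time. Let $\Gamma$ be the union of the connected components of active cells which meet $X\times\{0\}$, and call the other components \emph{polymers}.

Inactive cells carry a projection of rank one, so the trace factorises over $\Gamma$ and the polymers. A given set of $m$ active cells comes from at most $4^m$ terms, and the corresponding trace is taken in dimension at most $2^m$. So a polymer of size $m$ has a weight of modulus at most $(8\gamma)^m$, and the weight of $\Gamma$ has modulus at most $\|A\|\gamma^{-|X|}(8\gamma)^{|\Gamma|}$. The partition function $\Tr(e^{-\beta H})$ is that of the polymers alone. The weights of sets at distance larger than $2R_0$ from $\Lambda\setminus\Lambda'$ are the same for $H$ and $H^{\Lambda'}$.

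\medskip
\textbf{Step 2. Conclusion.} For small $\gamma$, the theorem of \textsc{Koteck\'y} and \textsc{Preiss} \cite{KP} applies. It states that the logarithm of the partition function of any family of polymers is a sum over the clusters of this family. Moreover, the clusters of total size at least $m$ which contain a given cell or one of its neighbours contribute at most $e^{-m}$ in absolute value.

Thus $\langle A\rangle$ is the sum over $\Gamma$ of its weight multiplied by $e^{-\Sigma(\Gamma)}$, where $\Sigma(\Gamma)$ is the sum over the clusters touching $\Gamma$, and $|\Sigma(\Gamma)|\leqslant|\Gamma|$. We may assume that $D$ is large. If $c$ is small and $|\Gamma|\leqslant cD$, the weight of $\Gamma$ is the same in both volumes, and the two values of $\Sigma(\Gamma)$ differ by at most $2|\Gamma|e^{-cD}$. There are at most $C^m$ sets $\Gamma$ of size $m$, with $C$ independent of $\gamma$. The difference of the two expectations is therefore at most
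\[
\|A\|\gamma^{-|X|}\sum_{m\geqslant1}(C\gamma)^m\big(e^{-cD}+\mathbf 1_{m>cD}\big),
\]
which gives the result when $\gamma$ is small enough.
\end{proof}

\end{document}
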